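\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Iso}{Iso}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\title[Isospectral Compactness for Nonlocal Operators]{Isospectral Compactness for Nonlocal Operators: Fractional Schr\"odinger and Steklov problems in high dimensions}
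\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on a closed Riemannian manifold of any dimension, the smooth potentials $V$ for which $\Delta^{\alpha/2}+V$ has a given spectrum form a compact set in the $C^\infty$ topology. This holds for every $\alpha\in(0,2)\setminus\{1\}$, and for $\alpha=1$ in even dimensions. No sign condition or a priori bound on $V$ is assumed. The same conclusion holds for boundary potentials in the Steklov problem on any compact manifold of odd dimension. For the corresponding weighted problems, we show that an isospectral family of densities $\rho$ is precompact if and only if $\int\rho^{-1}$ is bounded on it. The proofs rest on a residue or a value of the spectral zeta function whose leading part is exactly a quadratic form in the unknown coefficient.
\end{abstract}

\maketitle

\section{Introduction}

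Let $(M,g)$ be a closed Riemannian manifold of dimension $n\geq1$, and let $\Delta\geq0$ be its Laplacian. Given a self-adjoint elliptic operator $P$ of order $\alpha>0$ with principal symbol $|\xi|^\alpha$, and a potential $V\in C^\infty(M;\R)$, consider the eigenvalue problem
\begin{equation}\label{eq:problem}
Pu+Vu=\lambda u\quad\text{on }M.
\end{equation}
Its eigenvalues, repeated according to multiplicity, form a sequence
\[
\lambda_0(V)\leq\lambda_1(V)\leq\lambda_2(V)\leq\cdots\longrightarrow\infty .
\]
The inverse spectral problem for \eqref{eq:problem} is to describe the isospectral sets
\[
\Iso(V_0):=\{V\in C^\infty(M;\R)\ |\ \lambda_j(V)=\lambda_j(V_0)\text{ for all }j\}.
\]
These sets can be large. For $P=\Delta$ on the circle they are in general infinite-dimensional tori \cite{MT}. One therefore asks whether they are at least compact, as isospectral sets of metrics on surfaces are by the theorem of Osgood, Phillips and Sarnak \cite{OPS}.

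For $P=\Delta$, Br\"uning \cite{Br} proved that $\Iso(V_0)$ is compact in $C^\infty(M)$ when $n\leq3$. Donnelly \cite{Do} obtained compactness for non-negative potentials when $n\leq9$, and in every dimension under an a priori bound in $H^s$ with $s>\frac n2-2$. The restriction $n\leq 3$ reappears in the work of Hislop and Wolf \cite{HW} on iso-resonant potentials.

The restriction comes from scaling. A heat invariant that contains a Sobolev norm of $V$ usually also contains terms of higher degree in $V$. These have no definite sign, and they scale like the Sobolev term under $V\mapsto\varepsilon^{-\alpha}V(\cdot/\varepsilon)$. The bound on $\|V\|_{L^2}$ supplied by the first invariants is subcritical for this scaling only when $n<2\alpha$.

The basic examples with $\alpha<2$ are the fractional Laplacian, the relativistic kinetic energy $\sqrt{\Delta+\mu}$, and the Dirichlet-to-Neumann (DtN) operator. For them the range $n<2\alpha$ is narrower still. Heat trace asymptotics of fractional Schr\"odinger operators on $\R^n$ were studied in \cite{BY,AV}, but we know of no earlier answer to the nonlocal counterpart of the problem of Br\"uning and Donnelly.

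\begin{question}
Let $P$ be a fractional Laplacian or a DtN operator on a closed manifold of arbitrary dimension. Is every set $\Iso(V_0)$ compact in the $C^\infty$ topology?
\end{question}

We answer this question for the following operators.

\begin{definition}\label{def:adm}
We call $P$ \emph{admissible} if it is of one of two types:
\begin{enumerate}[(A)]
\item $P=(\Delta+\mu)^{\alpha/2}$, where $\mu\geq0$ and $\alpha\in(0,2)\setminus\{1\}$;
\item $n$ is even, $\alpha=1$, and $P$ is a non-negative self-adjoint classical pseudodifferential operator with principal symbol $|\xi|$.
\end{enumerate}
\end{definition}

Our first main result needs no hypothesis on the metric or on the potentials.

\begin{theorem}\label{thm:potentials}
Let $P$ be admissible. Then $\Iso(V_0)$ is compact in $C^\infty(M)$ for every $V_0\in C^\infty(M;\R)$.
\end{theorem}

For even $n$, the operator $\sqrt{\Delta+\mu}$ is of type (B). By \cite{LU}, so is the DtN operator of any compact Riemannian manifold of dimension $n+1$ with smooth boundary. This gives the following consequence.

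\begin{corollary}
Let $\Omega$ be a compact Riemannian manifold of odd dimension at least three, with smooth boundary. The functions $V\in C^\infty(\partial\Omega;\R)$ for which the Steklov problem
\[
\Delta u=0\ \text{ in }\Omega,\qquad \partial_\nu u+Vu=\lambda u\ \text{ on }\partial\Omega
\]
has a given spectrum form a compact subset of $C^\infty(\partial\Omega)$.
\end{corollary}

Theorem \ref{thm:potentials} does not cover $\alpha=1$ with $n$ odd (see Remark \ref{rem:odd}), and it makes no claim about the local case $\alpha=2$.

We next turn to the weighted problem
\begin{equation}\label{eq:weighted}
Pu=\lambda\rho u,\qquad \rho\in C^\infty(M;\R_+).
\end{equation}
When $P$ is the DtN operator of the unit disk, \eqref{eq:weighted} describes the Steklov spectra of simply connected planar domains. Edward \cite{Ed1,Ed2} found that the zeta value $\zeta(-2)$ is then a quadratic form in $\rho^{-1}$, and he proved precompactness in Sobolev spaces of low order. Jollivet and Sharafutdinov \cite{JS} reached the $C^\infty$ topology by using all the values $\zeta(-2m)$. Jin and Wang carried these invariants and the compactness theorem over to annular surfaces \cite{JW1} and to multiply connected planar domains \cite{JW2}. In all of these works $n=1$. Our second main result allows any admissible operator.

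\begin{theorem}\label{thm:densities}
Let $P$ be admissible, and let $\mathcal F\subset C^\infty(M;\R_+)$ be a family of densities for which \eqref{eq:weighted} has the same spectrum. Then $\mathcal F$ is precompact in $C^\infty(M;\R_+)$ if and only if
\begin{equation}\label{eq:normalization}
\sup_{\rho\in\mathcal F}\int_M\rho^{-1}<\infty .
\end{equation}
\end{theorem}

Condition \eqref{eq:normalization} can fail. Let $n$ be even and let $\Lambda$ be the DtN operator of the unit ball in $\R^{n+1}$. Then $P=\Lambda+\frac{n-1}2$ is conformally covariant on $S^n$, so the densities $|\Phi'|$, with $\Phi$ a M\"obius transformation, form a non-compact isospectral family. In other situations \eqref{eq:normalization} holds automatically (see Remark \ref{rem:automatic}).

Let us describe how the scaling obstruction is removed. The zeta function of $P+V$ at $s=-4$ is a regularized trace of $(P+V)^4$. Up to cyclic permutation, the only word in this power that produces derivatives of $V$ is $VPVP$. Formally,
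\[
\Tr(VPVP)=\iint K(x,y)^2\,V(x)V(y),\qquad K(x,y)\sim c\,d(x,y)^{-n-\alpha},
\]
where $K$ is the kernel of $P$, and $c\neq0$ because $P$ is nonlocal. This is a quadratic form of order $n+2\alpha$, so it controls $\|V\|_{L^\infty}$ in every dimension. It plays the role that $\zeta(-2)$ has in \cite{Ed2,JW1}.

Regularization can bring back terms of higher degree. We avoid them by choosing a pole or a regular point of the zeta function according to the arithmetic of $\alpha$ and $n$. (Residues of integer powers of the DtN operator were used as spectral invariants by Wang and Yun \cite{WY}, for a uniqueness problem.) Once $V$ is bounded, we estimate its higher Sobolev norms by interpolation, as in \cite{Br,Do}. This last step requires an infinite sequence of explicit constants to be nonzero, which we prove with the Abel--Plana formula.

Section \ref{sec:invariants} describes the poles of the zeta function of $P+V$. In Section \ref{sec:elliptic} we show that the quadratic invariants are elliptic. Theorem \ref{thm:potentials} is proved in Section \ref{sec:potentials}, and Theorem \ref{thm:densities} in Section \ref{sec:densities}.

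\section{Spectral invariants of $P+V$ on closed manifolds}\label{sec:invariants}

Throughout the paper $P$ is admissible, $\Pi$ is the orthogonal projection onto $\ker P$, and
\[
Q:=P+\Pi>0 .
\]
The letter $h$, with or without indices, denotes smooth functions that do not depend on the potential or the density.

\subsection{Residues and canonical traces}

Let $A$ be a classical pseudodifferential operator of order $d$. In a chart we write its symbol as $\sigma\sim\sum_{j\geq0}\sigma_j$, with $\sigma_j$ homogeneous of degree $d-j$. The Guillemin--Wodzicki residue \cite{Gu,Wo} is
\[
\res A=(2\pi)^{-n}\int_M\int_{|\xi|=1}\sigma_{d+n}(x,\xi)\,d\xi\,dx
\]
if $d+n\in\N_0$, and is zero otherwise. It vanishes on smoothing operators, on multiplication operators, and on commutators.

The powers $Q^{z}$ form a holomorphic family of classical operators \cite{Se}. Let $A(z)$ be any holomorphic family of classical operators, of order $d(z)=d_0-cz$ with $c>0$. Then $\Tr A(z)$ continues meromorphically from $\Re z\gg0$, with simple poles, and
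\begin{equation}\label{eq:KV}
\Res_{z=z_0}\Tr A(z)=c^{-1}\res A(z_0);
\end{equation}
see \cite{KV,PS}. We keep the notation $\Tr A(z)$ for the continuation. It is obtained by localizing with a partition of unity and writing, for $J$ large,
\begin{equation}\label{eq:finitepart}
\int_{\R^n}\sigma\,d\xi=\int_{|\xi|\leq1}\sigma+\int_{|\xi|\geq1}\Big(\sigma-\sum_{j<J}\sigma_j\Big)-\sum_{j<J}\frac1{d(z)+n-j}\int_{|\xi|=1}\sigma_j .
\end{equation}

We say that an operator of order $d$ has \emph{even parity} if
\[
\sigma_j(x,-\xi)=(-1)^j\sigma_j(x,\xi)\quad\text{for all }j .
\]
Multiplication operators and $\Delta+\mu$ have this property. The composition formula and Seeley's resolvent parametrix preserve it, so it passes to products and to complex powers. In particular, $P$ and all $Q^z$ have even parity when $P$ is of type (A). The next lemma recalls the canonical trace of Kontsevich and Vishik \cite{KV} in the form that we need; compare \cite{Gr,PS}.

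\begin{lemma}\label{lem:TR}
Let $P$ be of type {\rm(A)}, and let $A$ have even parity and order $d$ with $d+n\notin2\Z$. Then $\res A=0$. If $A(z)$ is a family as above, of even parity, with $A(z_0)=A$, then $\Tr A(z)$ is regular at $z_0$, and its value $\TR A$ there depends only on $A$. Moreover:
\begin{enumerate}[\rm(i)]
\item there is a smooth function $h_A$ with $\TR(fA)=\int_Mfh_A$ for all $f\in C^\infty(M)$;
\item if $A=A_1A_2$ with $A_1,A_2$ of even parity, then $\TR(A_1A_2)=\TR(A_2A_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For odd $j$, the integral of $\sigma_j$ over the sphere vanishes identically in $z$. For even $j$, the denominator in \eqref{eq:finitepart} does not vanish at $z_0$. So \eqref{eq:finitepart} is regular at $z_0$, and its value is computed from the symbol of $A$. This proves everything except (ii). For (ii), continue the identity $\Tr(A_1Q^{-z}A_2)=\Tr(A_2A_1Q^{-z})$ to $z=0$.
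\end{proof}

\subsection{The zeta function}

Put $H=P+V$. Adding one constant to all potentials in an isospectral set, we may and do assume that $H\geq1$. The spectral zeta function is
\[
\zeta_V(s):=\Tr H^{-s}=\sum_j\lambda_j(V)^{-s},\qquad \Re s>n/\alpha .
\]
When $\alpha\neq1$, the operator $H$ is not classical. We therefore expand its powers in terms of those of $Q$, using a commutator expansion of the kind found in \cite{AK,HP}. Define
\[
C_0=I,\qquad C_{j+1}=HC_j-C_jQ=[Q,C_j]+(V-\Pi)C_j .
\]
Left multiplication by $H$ commutes with right multiplication by $Q$, so the binomial theorem gives
\begin{equation}\label{eq:binomial}
H^m=\sum_{j=0}^m\binom mjC_jQ^{m-j},\qquad m\in\N_0 .
\end{equation}
Modulo smoothing operators, $C_j=\sum_{r=0}^jC_{j,r}$, where
\begin{equation}\label{eq:Cjr}
C_{0,0}=I,\qquad C_{j+1,r}=[Q,C_{j,r}]+VC_{j,r-1},
\end{equation}
and $C_{j,r}=0$ unless $0\leq r\leq j$. The operator $C_{j,r}$ is homogeneous of degree $r$ in $V$, and it is classical of order $(j-r)(\alpha-1)$.

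\begin{proposition}\label{prop:expansion}
Let $L>0$. For all sufficiently large $J$,
\begin{equation}\label{eq:expansion}
\zeta_V(s)=\sum_{j<J}\binom{-s}{j}\Tr\big(C_jQ^{-s-j}\big)+r_J(s),
\end{equation}
where $r_J$ is holomorphic in $\Re s>-L$ and vanishes at the non-positive integers in this half-plane. In particular, $\zeta_V$ is meromorphic on $\C$ with simple poles.
\end{proposition}

\begin{proof}
Iterating the identity $(\lambda-H)C_j=C_j(\lambda-Q)-C_{j+1}$, we get
\[
(\lambda-H)^{-1}=\sum_{j<J}C_j(\lambda-Q)^{-j-1}+(\lambda-H)^{-1}C_J(\lambda-Q)^{-J}.
\]
Let $\Gamma$ be a vertical line, oriented downwards, that separates $0$ from the spectra of $H$ and $Q$. For $\Re s>0$, Cauchy's formula gives
\begin{equation}\label{eq:operator}
H^{-s}=\sum_{j<J}\binom{-s}jC_jQ^{-s-j}+R_J(s),
\end{equation}
where
\[
R_J(s)=\frac1{2\pi i}\int_\Gamma\lambda^{-s}(\lambda-H)^{-1}C_J(\lambda-Q)^{-J}\,d\lambda .
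\]

Put $\delta=\min(1,1/\alpha)$ and fix $b>n/\alpha$. The operator $C_JQ^{-J(1-\delta)}$ is bounded, and $Q^{-b}$ is of trace class. Also $|\lambda-x|\geq c(|\lambda|+x)$ for $\lambda\in\Gamma$ and $x$ in either spectrum. Hence, for $J\delta>b$, the trace norm of $(\lambda-H)^{-1}C_J(\lambda-Q)^{-J}$ is $O(|\lambda|^{b-J\delta-1})$ on $\Gamma$. So $R_J(s)$ is holomorphic in trace norm for $\Re s>b-J\delta$, and \eqref{eq:expansion} holds with $r_J=\Tr R_J$.

Applied to a smooth function, all terms of \eqref{eq:operator} are holomorphic in this half-plane, so the identity persists there. Comparing it with \eqref{eq:binomial}, we find $R_J(-m)=0$ for all integers $0\leq m<L$, once $J$ is large.
\end{proof}

\subsection{The local invariants}

For $r,N\in\N_0$ we set
\[
s_{r,N}:=\frac{n-N}\alpha-r,\qquad
I_{r,N}(V):=\sum_{j=r}^{r+N}\binom{-s_{r,N}}j\res\big(C_{j,r}Q^{-s_{r,N}-j}\big).
\]

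\begin{proposition}\label{prop:residues}
For every $s_0\in\C$,
\begin{equation}\label{eq:residues}
\alpha\Res_{s=s_0}\zeta_V(s)=\sum_{(r,N):\ s_{r,N}=s_0}I_{r,N}(V).
\end{equation}
The sum is finite, and its terms have the following properties.
\begin{enumerate}[\rm(i)]
\item $I_{r,N}(V)$ is a finite sum of integrals
\[
\int h\,\partial^{\gamma_1}V\cdots\partial^{\gamma_r}V\,dx,\qquad|\gamma_1|+\dots+|\gamma_r|\leq N,
\]
with $h$ supported in a chart. In particular, $I_{0,N}$ is a constant and $I_{1,N}(V)$ has the form $\int_MhV$.
\item If $P$ is of type {\rm(A)} and $N$ is odd, then $I_{r,N}=0$.
\item Suppose that $s_{r,N}=-m$ for a positive integer $m$. If $r\geq m$, then $I_{r,N}=0$. If $r=m-1$, then $I_{r,N}(V)=\int_MhV^{m-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $N=n-\alpha(s_0+r)$. The operator $C_{j,r}Q^{-s_0-j}$ has order $N-n-(j-r)$, so its residue vanishes unless $N\in\N_0$ and $j\leq r+N$. Thus \eqref{eq:residues} follows from \eqref{eq:KV} and \eqref{eq:expansion}.

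By \eqref{eq:Cjr}, the same operator is a linear combination of words
\[
Q^{w_0}VQ^{w_1}\cdots VQ^{w_r},\qquad w_0+\dots+w_r=-s_0-r .
\]
Each word has order $N-n$, so its residue is the integral of the component $\sigma_N$ of its symbol. By the composition formula, $\sigma_N$ contains at most $N$ derivatives in $x$. This proves (i). In type (A) the words have even parity, which proves (ii).

For (iii), apply \eqref{eq:binomial} with $Q+V$ in place of $H$. It shows that $I_{r,N}(V)$ is the residue of the part of $(Q+V)^m$ of degree $r$ in $V$. This part is zero for $r>m$, and it is the multiplication operator $V^m$ for $r=m$. For $r=m-1$ its residue is $m\res(V^{m-1}Q)$, by the trace property.
\end{proof}

\section{Ellipticity of the quadratic invariants}\label{sec:elliptic}

Write $\|f\|_{H^\tau}=\|(1+\Delta)^{\tau/2}f\|_{L^2}$. We call a quadratic form $\mathcal E$ on $C^\infty(M;\R)$ \emph{$H^\tau$-elliptic} if there is a constant $\kappa\neq0$ such that
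\[
\mathcal E(f)=\kappa\|f\|_{H^\tau}^2+O\big(\|f\|^2_{H^{\tau-1/2}}\big).
\]
This is the case when $\mathcal E(f)=\langle Bf,f\rangle$ for a classical operator $B$ with principal symbol $\kappa|\xi|^{2\tau}$.

\subsection{A model sum}

Let $\varphi$ be a polynomial. We denote by $S_z[\varphi]$ the unique polynomial in $z$ such that
\[
S_z[\varphi]=\varphi(0)+\varphi(1)+\dots+\varphi(z)\quad\text{for }z\in\N_0 .
\]
The reflection formula
\begin{equation}\label{eq:reflection}
S_z[\varphi(w)]=S_z[\varphi(z-w)],
\end{equation}
in which $w$ is the summation variable, holds for $z\in\N_0$ and hence for all $z$.

Fix an even integer $N=2k>n$, and put
\begin{equation}\label{eq:ell}
\ell:=\frac{N-n}\alpha>0,\qquad
G(w):=\frac1{|S^{n-1}|}\int_{S^{n-1}}[t^N]\,|\xi+te|^{\alpha w}\,d\xi .
\end{equation}
Here $e\in\R^n$ is a unit vector and $[t^N]$ denotes the Taylor coefficient at $t=0$. The function $G$ is a polynomial, and $G(0)=0$.

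\begin{lemma}\label{lem:sum}
We have $G(w)=G(\ell-w)$. Moreover, $S_\ell[G]\neq0$ whenever $0<\alpha<2$ and either $n$ is even or $\alpha\neq1$.
\end{lemma}

\begin{proof}
Write $x=\alpha w/2$ and $X=\alpha\ell/2=k-\frac n2$. The integrand in \eqref{eq:ell} depends only on $\xi\cdot e$, so we may average over $e$ instead of $\xi$. By Pizzetti's formula for spherical means, $G(w)$ is the value at $|\xi|=1$ of
\[
\frac{(\partial_1^2+\dots+\partial_n^2)^k|\xi|^{2x}}{4^k\,k!\,(n/2)_k},
\]
where $(\cdot)_k$ is the rising factorial. Therefore
\[
k!\,(n/2)_k\,G(w)=\prod_{j=0}^{k-1}(x-j)\Big(x+\frac n2-1-j\Big)=(-1)^k\prod_{j=0}^{k-1}(x-j)(X-x-j).
\]
This proves the symmetry.

For $-1<\Re x<k$, Euler's reflection formula and the beta integral give
\[
\prod_{j=0}^{k-1}(x-j)=(-1)^{k+1}k!\,\frac{\sin\pi x}\pi\int_0^\infty\frac{u^x\,du}{(1+u)^{k+1}}.
\]
Apply this to $x$ and to $X-x$, with integration variables $u$ and $v$, and put $y=\frac\alpha2\log(u/v)$ and $\theta=\pi\alpha\in(0,2\pi)$. Then $u^xv^{X-x}=(uv)^{X/2}e^{y(w-\ell/2)}$, and
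\[
2\sin\pi x\,\sin\pi(X-x)=\cos\big(\theta(w-\ell/2)\big)-\cos\pi X .
\]
Hence, on the strip $0\leq\Re w\leq\ell$,
\begin{equation}\label{eq:Grep}
G(w)=(-1)^k\int_\R\Big(\cos\big(\theta(w-\ell/2)\big)-\cos\pi X\Big)e^{y(w-\ell/2)}\,d\nu(y),
\end{equation}
where $\nu$ is a nonzero, positive, absolutely continuous measure. Since $X<k$, the integrals converge on a slightly wider strip. Thus $\int e^{(\ell/2+\varepsilon)|y|}\,d\nu<\infty$ for some $\varepsilon>0$.

The Abel--Plana formula \cite[Chapter 8]{Ol} states that
\begin{multline}\label{eq:AP}
S_\ell[\varphi]=\frac{\varphi(0)+\varphi(\ell)}2+\int_0^\ell\varphi(w)\,dw\\
+i\int_0^\infty\frac{\varphi(it)-\varphi(-it)-\varphi(\ell+it)+\varphi(\ell-it)}{e^{2\pi t}-1}\,dt
\end{multline}
for polynomials $\varphi$ and positive integers $\ell$. Both sides are polynomials in $\ell$, so it holds for all $\ell>0$. For $|\Im\beta|<2\pi$ one has
\[
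\int_0^\infty\frac{\sin\beta t}{e^{2\pi t}-1}\,dt=\frac14\coth\frac\beta2-\frac1{2\beta}.
\]
It follows that for $\varphi(w)=e^{\beta(w-\ell/2)}$ the right-hand side of \eqref{eq:AP} equals
\[
E(\beta):=\cosh\frac{\beta\ell}2+\sinh\frac{\beta\ell}2\,\coth\frac\beta2 .
\]
Now insert \eqref{eq:Grep} into \eqref{eq:AP}. Fubini's theorem applies, because $\theta<2\pi$ and $\nu$ has the exponential moment above. We obtain
\[
S_\ell[G]=(-1)^k\int_\R F(y)\,d\nu(y),\qquad F(y):=\Re E(y+i\theta)-\cos(\pi X)\,E(y).
\]
To compute $F$ we use $\theta\ell/2=\pi X$ and
\[
\coth\frac{y+i\theta}2=\frac{\sinh y-i\sin\theta}{\cosh y-\cos\theta}.
\]
If $n$ is even, then $X$ is an integer and
\[
F(y)=(-1)^X\sinh\frac{y\ell}2\,\sinh y\left(\frac1{\cosh y-\cos\theta}-\frac1{\cosh y-1}\right).
\]
If $n$ is odd, then $\cos\pi X=0$, $\sin\pi X=\pm1$, and
\begin{equation}\label{eq:Fodd}
F(y)=\sin(\pi X)\,\cosh\frac{y\ell}2\cdot\frac{\sin\theta}{\cosh y-\cos\theta}.
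\end{equation}
Under our hypotheses, $F$ has a strict constant sign on $\R\setminus\{0\}$ in both cases. So $S_\ell[G]\neq0$.
\end{proof}

\begin{remark}\label{rem:odd}
If $\alpha=1$ and $n$ is odd, then \eqref{eq:Fodd} gives $S_\ell[G]=0$ for every even $N>n$. Lemma \ref{lem:TR} is not available for all the words in $(P+V)^4$ either, because $n+\alpha$ is even. This is why Definition \ref{def:adm} excludes that case.
\end{remark}

\subsection{The local quadratic invariants}

\begin{proposition}\label{prop:local}
For every even $N>n$, the form $I_{2,N}$ is $H^{N/2}$-elliptic.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:residues}(i) and integration by parts, $I_{2,N}(V)=\langle BV,V\rangle$ for a differential operator $B$ of order at most $N$. Its symbol $b(x,\eta)$ of order $N$ comes from the terms in which all $N$ derivatives in $x$ fall on $V$. These terms involve only the principal symbol of $Q$, frozen at $x$. We may therefore compute $b$ by taking $Q$ to be the Fourier multiplier $|\xi|^\alpha$ on $\R^n$, replacing the two factors $V$ by $e^{-itx\cdot\eta}$ and $e^{itx\cdot\eta}$, and extracting the coefficient of $t^N$.

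With these replacements $C_{j,2}$ is a Fourier multiplier, so it commutes with $Q$. By \eqref{eq:Cjr}, its symbol is $(|\xi+t\eta|^\alpha-|\xi|^\alpha)^{j-2}$. Since $-s_{2,N}=\ell+2$, we find
\[
b(x,\eta)=(2\pi)^{-n}\int_{S^{n-1}}[t^N]\sum_{j=2}^{N+2}\binom{\ell+2}j\big(|\xi+t\eta|^\alpha-1\big)^{j-2}\,d\xi .
\]
For $z\in\N_0$ one has the polynomial identity
\[
\sum_{j\geq2}\binom{z+2}j(Y-1)^{j-2}=\sum_{w=0}^z(z+1-w)Y^w .
\]
Put $Y=|\xi+t\eta|^\alpha$, take the coefficient of $t^N$, and integrate over $\xi$. Only $j\leq N+2$ contribute, so both sides become polynomials in $z$, and we may set $z=\ell$. This gives
\[
b(x,\eta)=\frac{|S^{n-1}|}{(2\pi)^n}\,S_\ell\big[(\ell+1-w)G(w)\big]\,|\eta|^N .
\]
By \eqref{eq:reflection} and the symmetry of $G$, the factor $\ell+1-w$ can be replaced by $w+1$, and hence by their average $\frac{\ell+2}2$. The result now follows from Lemma \ref{lem:sum}.
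\end{proof}

\subsection{A nonlocal quadratic invariant}

\begin{proposition}\label{prop:nonlocal}
Let $P$ be of type {\rm(A)}, with $n+2\alpha\notin2\Z$. Then the form $f\mapsto\TR(fPfP)$ is $H^{n/2+\alpha}$-elliptic.
\end{proposition}

\begin{proof}
Let $P_w=(\Delta+\mu)^{-w}$, taken to be zero on $\ker P$, and let $K_w$ be its kernel. Thus $P=P_{-\alpha/2}$. For large $\Re w$,
\begin{equation}\label{eq:HS}
\Tr(fP_wfP_w)=\iint_{M\times M}K_w(x,y)^2f(x)f(y).
\end{equation}
By Lemma \ref{lem:TR}, $\TR(fPfP)$ is the value of the continuation of \eqref{eq:HS} at $w=-\alpha/2$.

Write $d=d(x,y)$ for the Riemannian distance. The Mellin transform of the heat kernel expansion \cite{MP} gives, for any $l$ and for $J$ large enough,
\[
K_w=\sum_{j<J}c_j(w)\,u_j\,d^{\,2w+2j-n}+R_w,\qquad
c_j(w)=\frac{\Gamma(\frac n2-w-j)}{4^{w+j}\pi^{n/2}\,\Gamma(w)} .
\]
Here the $u_j$ are smooth and supported near the diagonal, and $u_0(x,x)=1$. The remainder $R_w$ is holomorphic with values in $C^l(M\times M)$ for $\Re w>-1$, $w\notin\frac n2+\Z$. This region contains $-\alpha/2$, since $\alpha\notin\Z$.

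Let $\phi$ be smooth and supported near the diagonal. In normal coordinates $y=\exp_xv$ one has $d^{\,z}=|v|^z$. So the distribution $\phi\,d^{\,z}$ is holomorphic for $z\notin-n-2\N_0$, and it is the kernel of a classical operator with principal symbol
\begin{equation}\label{eq:riesz}
\phi(x,x)\,\frac{2^{z+n}\pi^{n/2}\,\Gamma(\frac{z+n}2)}{\Gamma(-\frac z2)}\,|\xi|^{-z-n}.
\end{equation}
For $z$ in a compact set, each Sobolev operator norm of this operator is controlled by finitely many derivatives of $\phi$.

Square the expansion of $K_w$ and continue each term to $w=-\alpha/2$. The powers of $d$ that occur are $-2n-2\alpha+2j$, with smooth coefficients, and $-n-\alpha+2j$, with $C^l$ coefficients, where $j\geq0$. There is also the bounded kernel $R_w^2$. None of these exponents lies in $-n-2\N_0$, because neither $n+2\alpha$ nor $\alpha$ is an even integer.

By \eqref{eq:riesz}, the term $c_0^2u_0^2\,d^{-2n-2\alpha}$ has principal symbol $\kappa|\xi|^{n+2\alpha}$ with $\kappa\neq0$. The other terms of the first kind have order at most $n+2\alpha-2$. The term of the second kind with $j=0$ defines a bounded form on $H^{\alpha/2}$ if $l$ is large. All remaining kernels are integrable and define bounded forms on $L^2$. Since $\frac\alpha2\leq\frac n2+\alpha-\frac12$, the proposition follows.
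\end{proof}

\section{The $C^\infty$-compactness of isospectral potentials}\label{sec:potentials}

In this section $V$ ranges over $\Iso(V_0)$, and all constants are uniform on this set. An \emph{invariant} is a quantity that is constant on $\Iso(V_0)$.

\subsection{A uniform bound}

\begin{lemma}\label{lem:L2}
The set $\Iso(V_0)$ is bounded in $L^2(M)$.
\end{lemma}

\begin{proof}
It suffices to find an invariant of the form $c\int V^2+\int hV$ with $c\neq0$. Let $s_0=s_{2,0}=\frac n\alpha-2$. Since $P$ is admissible, $n\neq\alpha$, so $s_0\neq-1$. Apart from $(2,0)$, the pairs $(r,N)$ with $s_{r,N}=s_0$ have $r\leq1$. Moreover,
\[
I_{2,0}(V)=\frac{s_0(s_0+1)}2\res\big(V^2Q^{-n/\alpha}\big),\qquad
\res\big(V^2Q^{-n/\alpha}\big)=\frac{|S^{n-1}|}{(2\pi)^n}\int_MV^2 .
\]
If $s_0\neq0$, the residue \eqref{eq:residues} provides the required invariant.

If $s_0=0$, then $n=2\alpha$, and we let $s\to0$ in \eqref{eq:expansion}. Since $\binom{-s}j=\frac{(-1)^j}js+O(s^2)$ for $j\geq1$, we get
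\[
\big(\zeta_V(s)-\Tr Q^{-s}\big)\Big|_{s=0}=\sum_{j\geq r\geq1}\frac{(-1)^j}{\alpha j}\res\big(C_{j,r}Q^{-j}\big).
\]
The operator $C_{j,r}Q^{-j}$ has order $-\alpha r-(j-r)$. So the only nonzero term with $r\geq2$ is $\frac1{2\alpha}\res(V^2Q^{-2})$, and the terms with $r=1$ add up to $\int hV$.
\end{proof}

The next proposition removes the dependence on the dimension.

\begin{proposition}\label{prop:Linfty}
The set $\Iso(V_0)$ is bounded in $L^\infty(M)$.
\end{proposition}

\begin{proof}
We claim that there are $\tau>\frac n2$ and an $H^\tau$-elliptic form $\mathcal E$ such that
\begin{equation}\label{eq:key}
\mathcal E(V)+\sum_{r=1}^4\int_Mh_rV^r\quad\text{is an invariant.}
\end{equation}
We distinguish four cases. When $\alpha$ is rational, we write $\alpha=p/q$ in lowest terms.

\smallskip
\emph{Case 1: $P$ is of type {\rm(B)}.} Take the residue at $s=-4$. By Proposition \ref{prop:residues}(iii), the terms with $r\geq4$ vanish and the term with $r=3$ is $\int hV^3$. The term with $r=2$ is $I_{2,n+2}$. It is $H^{n/2+1}$-elliptic by Proposition \ref{prop:local}, since $n$ is even.

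\smallskip
\emph{Case 2: $\alpha$ is irrational.} Take the residue at $s_{2,N}$, for any even $N>n$. The numbers $s_{r,N'}$ are pairwise distinct, so $I_{2,N}$ itself is an invariant.

\smallskip
\emph{Case 3: $P$ is of type {\rm(A)}, $\alpha$ is rational, and $n$ is even or $p$ is odd.} There is a positive integer $\ell$ with $n+\alpha\ell\in2\Z$: one can take $2q$ if $n$ is even and $q$ if $n$ is odd. Let $\ell$ be the smallest such integer, and put $N=n+\alpha\ell$ and $m=\ell+2$. Take the residue at $s_{2,N}=-m$. A pair $(r,N')$ occurs in it only if
\[
N'=n+\alpha(m-r).
\]
If $3\leq r\leq m-1$, then $1\leq m-r<\ell$, so $N'$ is not an even integer. Such pairs contribute nothing, by Proposition \ref{prop:residues}(ii). Pairs with $r\geq m$ contribute nothing, by Proposition \ref{prop:residues}(iii). Hence $I_{2,N}(V)+\int hV$ is an invariant, and Proposition \ref{prop:local} applies.

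\smallskip
\emph{Case 4: $P$ is of type {\rm(A)}, $\alpha$ is rational, $n$ is odd and $p$ is even.} Every integer in $\alpha\Z$ is now even. Hence $n+\alpha j\notin2\Z$ for all $j\in\Z$. The operator $C_{j,r}Q^{4-j}$ is a combination of words of even parity and of order $\alpha(4-r)$. By Lemma \ref{lem:TR}, every trace in \eqref{eq:expansion} is therefore regular at $s=-4$. The terms with $j>4$ vanish there, and \eqref{eq:binomial} gives
\[
\zeta_V(-4)=\Tr\big((P+V)^4Q^{-z}\big)\Big|_{z=0}.
\]
Lemma \ref{lem:TR} applies to each word in $(P+V)^4$, so
\begin{multline*}
\zeta_V(-4)=2\TR(VPVP)+\TR(P^4)+4\TR(VP^3)\\+4\TR(V^2P^2)+4\TR(V^3P)+\TR(V^4).
\end{multline*}
By Lemma \ref{lem:TR}(i) and Proposition \ref{prop:nonlocal}, this gives \eqref{eq:key} with $\tau=\frac n2+\alpha$.

\smallskip
The claim is proved. Choose $\tau'$ with $\max(\frac n2,\tau-\frac12)<\tau'<\tau$. By Lemma \ref{lem:L2} and the Sobolev embedding,
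\[
\int_MV^4\leq\|V\|_{L^\infty}^2\|V\|_{L^2}^2\leq C\|V\|^2_{H^{\tau'}} .
\]
So \eqref{eq:key}, followed by interpolation between $L^2$ and $H^\tau$, yields
\[
\|V\|^2_{H^\tau}\leq C\big(1+\|V\|^2_{H^{\tau'}}\big)\leq C'\big(1+\|V\|_{H^\tau}^{2\tau'/\tau}\big).
\]
Thus $\Iso(V_0)$ is bounded in $H^\tau(M)$, which embeds in $L^\infty(M)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:potentials}}

We use a standard product estimate.

\begin{lemma}\label{lem:product}
Let $k\geq1$, and let $\gamma_1,\dots,\gamma_r$ be multi-indices with $|\gamma_i|\leq k$ and $W:=\sum_i|\gamma_i|\leq2k$. On a compact subset of a chart, every $f\in C^\infty(M)$ satisfies
\[
\int\big|\partial^{\gamma_1}f\cdots\partial^{\gamma_r}f\big|\,dx\leq C\,\|f\|_{L^\infty}^{r-W/k}\,\|f\|_{H^k}^{W/k}.
\]
\end{lemma}

\begin{proof}
The Gagliardo--Nirenberg inequality \cite[Chapter 13]{Ta} gives
\[
\|\partial^\gamma f\|_{L^{2k/|\gamma|}}\leq C\|f\|_{L^\infty}^{1-|\gamma|/k}\|f\|_{H^k}^{|\gamma|/k},\qquad|\gamma|\leq k .
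\]
Since $\sum_i|\gamma_i|/2k\leq1$, the claim follows from H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:potentials}]
Let $N=2k>n$, and consider the invariant \eqref{eq:residues} at $s_0=s_{2,N}$. The terms with $r\leq1$ are bounded, and the term with $r=2$ is $H^k$-elliptic by Proposition \ref{prop:local}.

A pair $(r,N')$ with $r\geq3$ satisfies $N'=N-\alpha(r-2)<N$. Hence $I_{r,N'}(V)$ is a sum of integrals containing at most $2k-1$ derivatives. If one factor carries more than $k$ of them, we integrate by parts until it carries exactly $k$. Each of the other factors then carries fewer than $k$. Lemma \ref{lem:product} and Proposition \ref{prop:Linfty} now give
\[
|I_{r,N'}(V)|\leq C\big(1+\|V\|_{H^k}^{2-1/k}\big).
\]
By interpolation, $\|V\|^2_{H^{k-1/2}}$ obeys the same bound. Consequently
\[
\|V\|_{H^k}^2\leq C\big(1+\|V\|_{H^k}^{2-1/k}\big).
\]
So $\Iso(V_0)$ is bounded in $H^k(M)$ for every $k$, and it is therefore precompact in $C^\infty(M)$. It is also closed, because $|\lambda_j(V)-\lambda_j(V')|\leq\|V-V'\|_{L^\infty}$ by the min-max principle.
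\end{proof}

\section{The $C^\infty$-compactness of isospectral densities}\label{sec:densities}

\subsection{Local invariants of the weighted problem}

Put $a=\rho^{-1}=e^\phi$. The eigenvalues of \eqref{eq:weighted} are those of $aP$, which is self-adjoint and non-negative on $L^2(M,\rho\,dv_g)$. We define $(aP)^z$ by the spectral theorem, as zero on the kernel. This is a holomorphic family of classical operators \cite{Se}, and it has even parity in type (A). The zeta function is $\zeta_a(s)=\Tr(aP)^{-s}$. Let $N=2k>n$, and let $\ell$ be as in \eqref{eq:ell}. By \eqref{eq:KV},
\[
J_N(a):=\res\big((aP)^\ell\big)=\alpha\Res_{s=-\ell}\zeta_a(s)
\]
is determined by the spectrum.

Consider integrals of the form
\begin{equation}\label{eq:terms}
\int h\,e^{\ell\phi}\,\partial^{\gamma_1}\phi\cdots\partial^{\gamma_r}\phi\,dx,\qquad|\gamma_i|\geq1,\quad W:=\sum_i|\gamma_i|\leq N,
\end{equation}
with $h$ supported in a chart. We call such a term \emph{negligible} if $W<N$ or $r\geq3$.

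\begin{proposition}\label{prop:weighted}
There is a constant $\kappa_N\neq0$ such that
\[
J_N(a)=\kappa_N\int_Me^{\ell\phi}|\nabla^k\phi|^2+\text{a finite sum of negligible terms}.
\]
If $n+2\alpha\in2\Z$, then the form $f\mapsto\res(fPfP)$ is $H^{n/2+\alpha}$-elliptic.
\end{proposition}

\begin{proof}
By Seeley's parametrix construction, the component $\sigma_N$ of the symbol of $(aP)^z$ is a finite sum of terms of the following kind: $\binom zm(a|\xi|^\alpha)^{z-m}$ times a product of $m$ derivatives of components of the symbol of $aP$, with at most $N$ derivatives in $x$ altogether. On $|\xi|=1$ it is therefore $a^z$ times a polynomial in $z$ and in the derivatives of $\phi$. In particular, $J_N(a)$ is a finite sum of terms \eqref{eq:terms}.

In an integration by parts, a derivative falling on $h$ lowers $W$, and a derivative falling on $e^{\ell\phi}$ raises $r$. So, modulo negligible terms, a term with $W=N$ and $r=1$ equals one with $W=N$ and $r=2$. In a term of the latter kind, a derivative can be moved from one factor to the other at the cost of a sign, as long as both factors remain differentiated. Hence, modulo negligible terms,
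\[
J_N(a)=\int e^{\ell\phi}\sum_{|\beta|=|\gamma|=k}b_{\beta\gamma}\,\partial^\beta\phi\,\partial^\gamma\phi,
\]
and this expression depends only on the polynomial $b(x,\eta)=\sum b_{\beta\gamma}(x)\eta^{\beta+\gamma}$.

The polynomial $b$ is the symbol of order $N$ of the quadratic Taylor term of $J_N$ at $\phi=0$. The linear Taylor term has the form $\int h\phi$. Replacing the variable $\phi$ by $f=a-1$ therefore changes the quadratic term only by a form of order zero. If $z$ is a positive integer, the part of $(P+fP)^z$ quadratic in $f$ is
\[
\sum_{1\leq i<j\leq z}P^{i-1}fP^{j-i}fP^{z-j+1},
\]
and the middle exponent takes the value $w\geq1$ exactly $z-w$ times. We freeze coefficients as in the proof of Proposition \ref{prop:local}, and then use the polynomial dependence on $z$ to set $z=\ell$. Since $G(0)=0$, this gives
\[
b(x,\eta)=\frac{|S^{n-1}|}{(2\pi)^n}\,S_\ell\big[(\ell-w)G(w)\big]\,|\eta|^N=\frac{|S^{n-1}|}{(2\pi)^n}\,\frac\ell2\,S_\ell[G]\,|\eta|^N .
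\]
By Lemma \ref{lem:sum}, $b=\kappa_N|\eta|^N$ with $\kappa_N\neq0$. This proves the first assertion.

For the second, take $N=n+2\alpha$, so that $\ell=2$. The quadratic Taylor term of $J_N(1+f)$ is then $\res(fPfP)$, and we have just computed its principal symbol.
\end{proof}

\subsection{Proof of Theorem \ref{thm:densities}}

\begin{proposition}\label{prop:twosided}
Let $\mathcal F$ be an isospectral family satisfying \eqref{eq:normalization}. Then the functions $a=\rho^{-1}$, $\rho\in\mathcal F$, are bounded in $H^{n/2+\alpha}(M)$ and have a common positive lower bound.
\end{proposition}

\begin{proof}
If $n+2\alpha\in2\Z$, put
\[
\mathcal E(a)=\res(aPaP)=\alpha\Res_{s=-2}\zeta_a(s).
\]
Otherwise $P$ is of type (A), and by Lemma \ref{lem:TR} we may put
\[
\mathcal E(a)=\TR(aPaP)=\zeta_a(-2).
\]
In both cases $\mathcal E$ is constant on $\mathcal F$. It is $H^\tau$-elliptic with $\tau=\frac n2+\alpha$, by Proposition \ref{prop:weighted} or Proposition \ref{prop:nonlocal}. The $H^\tau$ bound now follows from \eqref{eq:normalization} and the inequality
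\[
\|a\|_{H^{\tau-1/2}}\leq\varepsilon\|a\|_{H^\tau}+C_\varepsilon\|a\|_{L^1}.
\]

The space $H^{n/2+\alpha}$ embeds in the H\"older--Zygmund space of order $\alpha\in(0,2)$; see \cite[Chapter 13]{Ta}. In the charts of a fixed finite atlas we thus have
\[
|a(x+v)+a(x-v)-2a(x)|\leq C|v|^\alpha,\qquad|v|\leq r_0,
\]
with $C$ and $r_0$ uniform on $\mathcal F$. Let $x$ be a minimum point of $a$. Since $a>0$, we get $a(x+v)\leq2\min a+C|v|^\alpha$. Hence
\[
\int_Ma^{-n/\alpha}\geq c\int_{|v|\leq r_0}\frac{dv}{(2\min a+C|v|^\alpha)^{n/\alpha}} .
\]
By Weyl's law, the left-hand side is determined by the spectrum. The right-hand side tends to infinity as $\min a\to0$. This gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:densities}]
A precompact family clearly satisfies \eqref{eq:normalization}. Conversely, assume \eqref{eq:normalization}. By Proposition \ref{prop:twosided}, the functions $\phi=\log a$ are uniformly bounded and equicontinuous. Fix $N=2k>n$. We claim that every negligible term $T$ satisfies
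\begin{equation}\label{eq:negligible}
|T|\leq\varepsilon\|\phi\|_{H^k}^2+C_\varepsilon\quad\text{for all }\varepsilon>0,
\end{equation}
uniformly on $\mathcal F$.

After integrating by parts, which produces only negligible terms, we may assume that all $|\gamma_i|\leq k$. If $W<N$, then \eqref{eq:negligible} follows from Lemma \ref{lem:product}. Suppose that $W=N$ and $r\geq3$. Given $\delta\in(0,1)$, equicontinuity allows us to mollify and write $\phi=\phi'+\phi''$, with
\[
\|\phi'\|_{C^k}\leq C_\delta,\qquad\|\phi''\|_{L^\infty}\leq\delta .
\]
Expand the product in \eqref{eq:terms} accordingly and apply Lemma \ref{lem:product} to $\phi''$. The term containing only $\phi''$ is at most $C\delta^{r-2}\|\phi''\|_{H^k}^2$, with $C$ independent of $\delta$. Every other term has at most $N-1$ derivatives on $\phi''$, so it is at most $C_\delta(1+\|\phi''\|_{H^k}^{2-1/k})$. Choosing $\delta$ small proves \eqref{eq:negligible}.

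Since $J_N$ is constant on $\mathcal F$ and $e^{\ell\phi}$ is bounded below, Proposition \ref{prop:weighted} and \eqref{eq:negligible} bound $\phi$ in $H^k(M)$. This holds for every $k>\frac n2$. So the functions $\phi$ form a precompact subset of $C^\infty(M)$, and $\mathcal F$ is precompact in $C^\infty(M;\R_+)$.
\end{proof}

\begin{remark}\label{rem:automatic}
In type (A), Lemma \ref{lem:TR} gives $\zeta_a(-1)=\TR(aP)=\int_Mah_P$, where $h_P(x)$ is the continuation of $K_w(x,x)$ to $w=-\alpha/2$. If $h_P$ has a strict constant sign, then \eqref{eq:normalization} holds for every isospectral family, and Theorem \ref{thm:densities} is unconditional.

This happens on flat tori with $\mu=0$, where $h_P$ is a nonzero constant by the functional equation of the Epstein zeta function. It also happens on every closed manifold when $\mu$ is large, since the heat kernel expansion gives
\[
h_P=\frac{\Gamma(-\frac{n+\alpha}2)}{(4\pi)^{n/2}\,\Gamma(-\frac\alpha2)}\,\mu^{\frac{n+\alpha}2}\big(1+O(\mu^{-1})\big).
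\]
\end{remark}

\end{document}
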